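\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathbf m}
\newcommand{\emb}{\sqsubseteq^R}

\title{Sharp dichotomies for Polish modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frisch and Shinko proved that if $N$ is an $F_\sigma$ subspace of uncountable codimension in a Polish vector space $M$ over a proper normed division ring $R$, then $\ell^1(R)$ embeds into $M/N$. We extend this to $F_{\sigma\delta}$ subspaces, and show that it fails for $G_{\delta\sigma}$ subspaces whenever $R$ is not discrete. Over countable Noetherian rings, we prove the corresponding theorem for all analytic submodules. We also determine exactly which countable rings, and which commutative proper normed rings, satisfy the dichotomy for $N=0$.
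\end{abstract}

\maketitle

\section{Introduction}

Many theorems of descriptive set theory say that a definable object is either small or contains one of a few standard large objects. As a rule, the Borel complexity of the object plays no role. For instance, every Borel subgroup of uncountable index in a Polish group is missed by the differences of distinct points of some perfect set. Frisch and Shinko \cite{FS23} showed that for modules, one can often replace the perfect set with a standard \emph{module}, under hypotheses on both the submodule and the ring. In this paper, we study how much of these hypotheses is needed. It turns out that Borel complexity does matter here, and we find the exact level at which the theorem breaks down.

Rings are unital, modules are left modules, and \textbf{Noetherian} means both left- and right-Noetherian. A \textbf{proper normed ring} is a ring $R$ with a function $|\cdot|$ such that $|r-s|$ is a metric with compact closed balls and $|rs|\le|r||s|$. Examples are $\R$, $\mathbb C$, $\Q_p$, $\Z_p$, and every countable ring with the discrete topology \cite[Section 3]{FS23}. The standard Polish module over such a ring is
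\[
\ell^1(R)=\Big\{x\in R^\N:\|x\|:=\sum_k\frac{|x_k|}{k!}<\infty\Big\}.
\]
For a closed two-sided ideal $I$, put $\ell^1(I)=\ell^1(R)\cap I^\N$, so that $\ell^1(R)/\ell^1(I)\cong\ell^1(R/I)$ for the quotient norm. Given Polish modules $M_i$ with submodules $N_i$, we write $M_0/N_0\emb M_1/N_1$, and say that $M_0/N_0$ \textbf{embeds} into $M_1/N_1$, if some continuous linear map $T\colon M_0\to M_1$ satisfies $T^{-1}(N_1)=N_0$. Zero submodules are omitted from the notation. A submodule is \textbf{Polishable} if it is the image of a Polish module under a continuous linear map.

For division rings, \cite[Theorem 5.1]{FS23} is the following statement for $F_\sigma$ subspaces, and the problem of treating more general subspaces is raised there.

\begin{thm}\label{division}
Let $R$ be a proper normed division ring, and let $N$ be a subspace of a Polish $R$-vector space $M$. If $N$ is $F_{\sigma\delta}$ or Polishable, then exactly one of the following holds:
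\begin{enumerate}
\item $\dim_R(M/N)$ is countable.
\item $\ell^1(R)\emb M/N$.
\end{enumerate}
\end{thm}

One might expect this to hold for all Borel subspaces. In fact, it fails already for the dual class.

\begin{thm}\label{counter}
Let $R$ be a non-discrete proper normed division ring. There is a $G_{\delta\sigma}$ subspace $N\subseteq R^\N$ with the following property. If $M$ is an infinite-dimensional Polish $R$-vector space and $f\colon M\to R^\N$ is a continuous linear injection, then $f^{-1}(N)$ is nonzero and has uncountable codimension in $M$.

In particular, both alternatives of Theorem \ref{division} fail for $M/f^{-1}(N)$.
\end{thm}

Thus the question is settled for every class $\mathbf\Sigma^0_\alpha$ and $\mathbf\Pi^0_\alpha$. Over countable rings, there is no such barrier.

\begin{thm}\label{discrete}
Let $R$ be a Noetherian discrete proper normed ring, and let $N$ be an analytic submodule of a Polish $R$-module $M$. Then exactly one of the following holds:
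\begin{enumerate}
\item $M/N$ is countable.
\item $\ell^1(R)/\ell^1(\p)\emb M/N$ for some prime ideal $\p$.
\end{enumerate}
\end{thm}

For $F_\sigma$ submodules, and with a proper ideal in place of a prime one, this is stated in \cite[Theorem 5.3]{FS23} for all left-Noetherian rings. That generality is too much: Proposition \ref{skew} gives a left-Noetherian counterexample with $N$ an $F_\sigma$ submodule. The case $N=0$, which is \cite[Theorem 1.2]{FS23}, is not affected.

For $N=0$, we can say which rings work. A proper normed ring $R$ \textbf{has the dichotomy} if every Polish $R$-module $M$ satisfies exactly one of the following:
\begin{enumerate}
\item $M$ is countably generated.
\item $\ell^1(R/I)\emb M$ for some closed two-sided ideal $I\ne R$.
\end{enumerate}
Theorems 1.1 and 1.2 of \cite{FS23} say that division rings and discrete left-Noetherian rings have the dichotomy. Call a two-sided ideal $I\neq R$ \textbf{diffuse} if there is no $b\in R\setminus I$ for which $Ib$ lies in a finitely generated left ideal $L\subseteq I$.

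\begin{thm}\label{rings}
Let $R$ be a proper normed ring.
\begin{enumerate}[label=(\alph*)]
\item If $R$ is commutative, then it has the dichotomy iff it is Noetherian. In this case, the ideal in (2) can be taken to be prime.
\item If $R$ is discrete, then it has the dichotomy iff it has no diffuse ideal.
\end{enumerate}
\end{thm}

Part (a) covers rings such as $\Z_p$ and $\mathbb F_p[[t]]$, which are neither discrete nor division rings.

Later work on Polish modules has gone in other directions. Hu and Solecki \cite{HS22} constructed many incomparable Polish $\Q$-vector spaces below $\R$, and Herzog, Paolini and Shelah \cite{HPS26} characterized the Polish modules over countable rings which are direct sums of countable modules. Closer to Theorem \ref{division} is a theorem of Drewnowski \cite{Dre84}: a non-closed range of an operator between Fr\'echet spaces meets some infinite-dimensional closed subspace trivially. See \cite{KT11,Rib25} for extensions to spans of countably many ranges. So for Polishable subspaces, what is new is that we need neither local convexity nor real or complex scalars.

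\section{Polish modules}

We use standard facts from \cite{Kec95} freely. An abelian Polish group has a compatible complete invariant metric, and we write $\|m\|$ for the distance from $m$ to $0$. By Pettis's lemma, if $A$ is analytic and non-meager, then $A-A$ is a neighborhood of $0$. Hence an analytic subgroup is either open, with countable index, or meager, with uncountable index. For homomorphisms of Polish groups, the open mapping and closed graph theorems hold.

Let $M$ be a Polish module over a proper normed ring $R$. For $r\in R$, $E\subseteq M$ and a two-sided ideal $I$, write $r^{-1}E=\{m:rm\in E\}$ and $M[I]=\{m:Im=0\}$. The latter is a closed submodule. Finitely generated submodules of $M$ are $\sigma$-compact.

As in \cite{FS23}, our embeddings are sums of rapidly converging series. We choose the terms generically, in the manner of Mycielski \cite{Myc64}. Let $B_k=\{r\in R:|r|\le k\cdot k!\}$, and fix compact sets $S_k\supseteq B_k$ in $R$. Except in the proof of Theorem \ref{discrete}, we take $S_k=B_k$. By compactness,
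\[
W_k=\{m\in M:\|sm\|<2^{-k}\text{ for all }s\in S_k\}
\]
is an open neighborhood of $0$, so $P=\prod_kW_k$ is a nonempty Polish space. If $\m=(m_k)_k\in P$ and $x\in R^\N$ has $x_k\in S_k$ for all large $k$, put
\[
T_\m x=\sum_kx_km_k.
\]
Call $K\subseteq R^\N$ \textbf{tame} if it is compact in the product topology, and there is an $n$ with $x_k\in S_k$ for all $x\in K$ and $k\ge n$. For such $K$, the series converges uniformly on $P\times K$, so its sum is continuous there. Closed balls of $\ell^1(R)$ are tame, so each $T_\m\colon\ell^1(R)\to M$ is a continuous linear map.

\begin{lem}\label{generic}
Let $F\subseteq M^q$ be closed, and let $K$ be a compact subset of a product of $q$ tame sets. Suppose that for all large $k$, there is a dense set of $(m_i)_{i<k}\in M^k$ such that $\big(\sum_{i<k}x^j_im_i\big)_{j<q}\notin F$ for all $(x^j)_{j<q}\in K$. Then for a dense open set of $\m\in P$, we have $(T_\m x^j)_{j<q}\notin F$ for all $(x^j)_{j<q}\in K$.
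\end{lem}
\begin{proof}
The set of exceptional $\m$ is the projection of a closed subset of $P\times K$, so it is closed. A nonempty basic open subset of $P$ restricts only the first $k$ coordinates, for any large $k$. Choose these coordinates using the hypothesis, and set the others to $0$.
\end{proof}

\begin{cor}\label{avoid}
Let $C\subseteq R$ be compact, let $F\subseteq M$ be closed, and let $D\subseteq M$ be a dense submodule. Suppose that $\{m:Cm\cap(F+E)\ne\varnothing\}$ is meager for every finitely generated submodule $E\subseteq D$. Then for comeager many $\m\in P$, we have $T_\m x\notin F$ whenever $x\in\ell^1(R)$ has a coordinate in $C$.
\end{cor}
\begin{proof}
For each $l$ and $n$, apply Lemma \ref{generic} to $K=\{x:\|x\|\le n,\ x_l\in C\}$. To check its hypothesis for $k>l$, first choose the $m_i$ with $i\ne l$ in $D$. Let $E$ be the submodule which they generate, and then choose $m_l$ outside the corresponding meager set.
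\end{proof}

\begin{cor}\label{inject}
Let $I$ be a closed two-sided ideal with $IM=0$. Suppose that every $r\notin I$ has a compact neighborhood $C$ such that $\{m:Cm\cap E\ne\varnothing\}$ is meager for every finitely generated submodule $E$. Then $\ell^1(R/I)\emb M$.
\end{cor}
\begin{proof}
Countably many such $C$ cover $R\setminus I$. By Corollary \ref{avoid} with $F=\{0\}$ and $D=M$, a generic $T_\m$ has kernel contained in $\ell^1(I)$. The reverse inclusion holds since $IM=0$.
\end{proof}

\section{Proper normed rings}

Throughout this section, $R$ is a proper normed ring. The first lemma shows that the two alternatives are exclusive in the Noetherian case.

\begin{lem}\label{exclusive}
If $R$ is left-Noetherian and $I\ne R$ is a closed two-sided ideal, then $\ell^1(R/I)$ has no linear injection into a countably generated module.
\end{lem}
\begin{proof}
The characteristic functions of an uncountable almost disjoint family of infinite subsets of $\N$ lie in $\ell^1(R/I)$ and are linearly independent over $R/I$. A countably generated module is a countable union of Noetherian submodules, each of which can contain the images of only finitely many of them.
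\end{proof}

\begin{lem}\label{perturb}
If $a_1,\dots,a_n$ generate a closed left ideal $I$, then so do any $a_1',\dots,a_n'\in I$ sufficiently close to them.
\end{lem}
\begin{proof}
The map $R^n\to I$ sending $(r_i)_i$ to $\sum_ir_ia_i$ is open. So $a_j'=a_j+\sum_i\varepsilon_{ji}a_i$ for a matrix $\varepsilon$ with small entries, and $1+\varepsilon$ is invertible by the Neumann series.
\end{proof}

The algebraic part of the next proof is an argument of Cohen \cite{Coh50}.

\begin{lem}\label{cohen}
If $R$ is commutative and not Noetherian, then it has a closed diffuse ideal $I$ with $R/I$ Noetherian.
\end{lem}
\begin{proof}
By Zorn's lemma, let $I$ be maximal among the ideals which are not finitely generated. Then $R/I$ is Noetherian. If $\overline I\ne I$, then $\overline I$ is finitely generated, hence generated by elements of $I$ by Lemma \ref{perturb}, which is absurd. So $I$ is closed.

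Let $b\notin I$. Then $I+Rb=L'+Rb$ for a finitely generated ideal $L'\subseteq I$, so $I=L'+Jb$, where $J=\{r:rb\in I\}\supseteq I$. It follows that $J$ is not finitely generated, so $J=I$. Thus $I=L'+Ib$, and no finitely generated ideal $L\subseteq I$ can contain $Ib$.
\end{proof}

\begin{prop}\label{failure}
Let $I$ be a closed diffuse ideal which is countably generated as a left ideal. Suppose that $R$ is discrete or that $R/I$ is left-Noetherian. Then some Polish $R$-module satisfies neither alternative of the dichotomy.
\end{prop}
\begin{proof}
Write $I$ as the union of an increasing sequence of finitely generated left ideals. By the Baire category theorem and Pettis's lemma, they are eventually open in $I$. So for each $k$, there is a finitely generated left ideal $L_k$ which is open in $I$ and contains the compact set $I\cap B_k$. Let
\[
Q=\{x\in\ell^1(R):x_k\in L_k\text{ for all }k\},\qquad M=\ell^1(R)/Q.
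\]
Since $Q$ is closed, $M$ is Polish. It maps onto $\ell^1(R/I)$, so it is not countably generated, either by cardinality or by Lemma \ref{exclusive} applied to $R/I$.

The submodule $C=\ell^1(I)/Q$ injects into $\bigoplus_kI/L_k$, so it is countable. Clearly $IM\subseteq C$. Also $M[I]\subseteq C$: if $Ix\subseteq Q$, then $Ix_k\subseteq L_k$ for all $k$, so $x_k\in I$ since $I$ is diffuse.

Now suppose that $\ell^1(R/J)\emb M$ with $J\ne R$. If $a\notin J$, then $a\,\ell^1(R/J)$ contains the uncountable set $\{0,a+J\}^\N$. As $IM$ is countable, we get $I\subseteq J$. But then $\ell^1(R/J)$ injects into the countable module $M[I]$, which is impossible.
\end{proof}

\section{Special cases}

\subsection{Noetherian rings}
No prime can be left out of Theorem \ref{discrete}, and no closed prime can be left out of Theorem \ref{rings}(a). Indeed, a nonzero left ideal of a prime ring is faithful, so every nonzero submodule of $\ell^1(R/\q)$ has annihilator $\q$. Hence $\ell^1(R/\p)\emb\ell^1(R/\q)$ only when $\p=\q$. For discrete PIDs, this irreducible basis appears in \cite[Theorem 4.2]{FS23}. Taking $R=\Z$ and $R=\Z_p$ gives the following.

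\begin{cor}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $B$ is an analytic subgroup of uncountable index in an abelian Polish group $A$, then $A/B$ embeds $\ell^1(\Z)$, or $\ell^1(\Z)/p\,\ell^1(\Z)$ for some prime $p$.
\item A Polish $\Z_p$-module is not countably generated iff it embeds $\Z_p^\N$ or $(\Z/p\Z)^\N$.
\end{enumerate}
\end{cor}

\subsection{Real vector spaces}
By the Hahn--Banach theorem, every separable real Fr\'echet space embeds into $\R^\N$. So Theorem \ref{counter} shows that Drewnowski's theorem has no analogue for Borel subspaces, even in Hilbert space.

\begin{cor}
Every infinite-dimensional separable real Fr\'echet space has a $G_{\delta\sigma}$ subspace of uncountable codimension which meets every infinite-dimensional closed subspace nontrivially.
\end{cor}

Our construction uses continuous linear functionals, so it leaves the following open.

\begin{prob}
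Does Theorem \ref{division} hold for all Borel subspaces of $L^0[0,1]$?
\end{prob}

\subsection{Noncommutative rings}
An ideal which is finitely generated as a left ideal is not diffuse, as witnessed by $b=1$. So Theorem \ref{rings}(b) applies to all countable left-Noetherian rings and all countable simple rings. On the other hand, both chain conditions are needed in Theorem \ref{discrete}.

\begin{prop}\label{skew}
There is a left-Noetherian discrete proper normed ring $R$ such that:
\begin{enumerate}[label=(\alph*)]
\item for some $F_\sigma$ submodule $N\subseteq R^\N$, the quotient $R^\N/N$ is uncountable, but does not embed $\ell^1(R)/\ell^1(I')$ for any two-sided ideal $I'\ne R$;
\item the right-Noetherian ring $R^{\mathrm{op}}$ does not have the dichotomy.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K=\Q(u_0,u_1,\dots)$, let $\sigma$ be the endomorphism with $\sigma(u_i)=u_{i+1}$, and let $(b_j)_{j\in\N}$ be a basis of $K$ over $\sigma(K)$. Let $R$ be the ring of polynomials $\sum_ia_it^i$ over $K$ with $ta=\sigma(a)t$, equipped with any discrete proper norm. It is a domain, and its left ideals are principal by the division algorithm. The ideal $I=Rt$ is two-sided, $R/I\cong K$, and $I=\bigoplus_jb_jtR$. Put $J_n=\bigoplus_{j<n}b_jtR$. Every finitely generated right ideal contained in $I$ lies in some $J_n$.

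(a) Let $N=\bigcup_nJ_n^\N$. This is an $F_\sigma$ submodule, and it has uncountable index since $N\subseteq I^\N$. Suppose that $T\colon\ell^1(R)\to R^\N$ is continuous and linear with $T^{-1}(N)=\ell^1(I')$. Since $tR^\N\subseteq N$, we have $t\in I'$, so $I'=I$.

Let $e_k$ be the unit vectors of $\ell^1(R)$. The vectors $Te_k$ are nonzero and tend to $0$. So we can choose $k_0<k_1<\cdots$ such that $|b_jt|/k_j!<2^{-j}$, and such that the position $n_j$ of the first nonzero coordinate of $Te_{k_j}$ is strictly increasing in $j$. Then $x=\sum_jb_jte_{k_j}$ lies in $\ell^1(I)$. But the $n_j$-th coordinate of $Tx$ has a nonzero component in $b_jtR$ for each $j$, so $Tx\notin N$, a contradiction.

(b) If $b\notin I$, then every element of $K$ is the coefficient of $t$ in some element of $bI$. So $bI$ lies in no $J_n$. Hence $I$ is diffuse in $R^{\mathrm{op}}$, and Proposition \ref{failure} applies.
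\end{proof}

The step which fails in the proof of \cite[Theorem 5.3]{FS23} is the inference from $IM\subseteq N$ to $\sum_kx_km_k\in N$ for $x\in\ell^1(I)$. This inference is valid when $N$ is closed.

We have not settled the following two questions.

\begin{prob}
Does Theorem \ref{rings}(a) extend to quotients by $F_{\sigma\delta}$ submodules? Which proper normed rings that are neither commutative nor discrete have the dichotomy?
\end{prob}

\section{Proof of the main theorems}

\subsection{Division rings}

\begin{proof}[Proof of Theorem \ref{division}]
The alternatives are exclusive by Lemma \ref{exclusive}. Suppose that $N$ has uncountable codimension. Given a dense subspace $D\subseteq M$, call a closed set $F\subseteq M$ \textbf{thin} if $F+E$ is meager for every finite-dimensional subspace $E\subseteq D$. It suffices to cover $N$ by countably many thin sets, for some choice of $D$. Indeed, Corollary \ref{avoid} with $C=\{1\}$ then gives an $\m$ such that $T_\m x\notin N$ whenever $x$ has a coordinate equal to $1$, and by scaling, $T_\m^{-1}(N)=0$.

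If $\overline N$ has uncountable codimension, then $\overline N$ is thin for $D=M$ by Pettis's lemma. Otherwise, $N$ has uncountable codimension in $\overline N$, and we replace $M$ with $\overline N$. So we can assume that $N$ is dense and proper, and we take $D=N$.

Let $\mathcal I$ be the $\sigma$-ideal generated by the thin sets. It is invariant under translation. Also, if $A\in\mathcal I$ and $K$ is a compact subset of a finite-dimensional subspace of $N$, then $A+K\in\mathcal I$, since $F+K$ is thin whenever $F$ is. We must show that $N\in\mathcal I$.

\emph{Case 1: $N$ is $F_{\sigma\delta}$.} Suppose that $N\notin\mathcal I$. We claim that
\begin{equation}\label{positive}
F\cap(z+N)\notin\mathcal I\quad\text{for every closed non-thin $F$ and every $z\in M$.}
\end{equation}
By the Baire category theorem, there is a compact subset $K$ of a finite-dimensional subspace of $N$ such that $F+K$ contains a nonempty open set $U$. As $K\subseteq N$, we have
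\[
U\cap(z+N)\subseteq\big(F\cap(z+N)\big)+K.
\]
As $N$ is dense, countably many translates of $U\cap(z+N)$ by elements of $N$ cover $z+N$. So if \eqref{positive} failed, then we would have $N\in\mathcal I$.

Write $N=\bigcap_iN_i$ with each $N_i$ an $F_\sigma$ set, and let $y\in M$. We construct closed non-thin sets $M=F_0\supseteq F_1\supseteq\cdots$ with diameters tending to $0$, such that
\[
F_{2i+1}\subseteq N_i,\qquad F_{2i+2}\subseteq y+N_i.
\]
At each step, $F_n\cap(z+N_i)$ is a countable union of closed sets of small diameter, where $z$ is $0$ or $y$ as appropriate. By \eqref{positive}, one of these sets is not thin, and we take it as $F_{n+1}$. The point of $\bigcap_nF_n$ lies in $N\cap(y+N)$, so $y\in N$. Thus $N=M$, a contradiction.

\emph{Case 2: $N$ is Polishable.} Let $N=f(V)$, with $V$ Polish and $f$ continuous and linear, and let $U_n$ be the open $2^{-n}$-ball around $0\in V$. Suppose that every $\overline{f(U_n)}$ has nonempty interior. Taking differences, they are all neighborhoods of $0$. By successive approximation, every point of $\overline{f(U_0)}$ then has the form $f(\sum_nv_n)$ with $v_n\in U_n$. So $N$ is open and dense, contradicting $N\ne M$.

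Hence there is an open $U\ni0$ with $f(U+U)$ nowhere dense. Let $F=\overline{f(U)}$, and write $V=\bigcup_{j\in\N}(U+v_j)$. Then $F+N$ is covered by the nowhere dense sets $\overline{f(U+U)}+f(v_j)$, so $F$ is thin. The translates $F+f(v_j)$ cover $N$.
\end{proof}

For the counterexample, we select one vector from each infinite-dimensional Polishable subspace, and show that a generic continuous selection is linearly independent. The idea of obtaining independent sets as ranges of generic functions goes back to Kaufman \cite{Kau67}.

\begin{proof}[Proof of Theorem \ref{counter}]
Since $R$ is not discrete, every vector has nonzero multiples arbitrarily close to $0$. In particular, a finite union of proper subspaces of $R^d$ is closed and nowhere dense. We give $R^d$ the maximum norm. By the Neumann series, the invertible $d\times d$ matrices form an open set, on which inversion is continuous.

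Consider the linearly independent sequences $(v_k)_k$ in $R^\N$ with $v_k(i)=0$ for $i<k$. They form a nonempty $G_\delta$ subset of $(R^\N)^\N$, so there is a continuous surjection $\xi\mapsto(v^\xi_k)_k$ from $X=\N^\N$ onto this set. Let $\mathcal C$ be the complete metric space of bounded continuous functions $\varphi\colon X\times\N\to R$ with the uniform metric. Each $\varphi\in\mathcal C$ determines a continuous map $\Phi\colon X\to R^\N$ by
\[
\Phi(\xi)=\sum_k\varphi(\xi,k)\,v_k^\xi,
\]
where the sum is finite in each coordinate.

\emph{Step 1: charts.} For $d\ge1$, a \textbf{$d$-chart} is a pair $(Z,\lambda)$, where $Z\subseteq X$ is clopen and $\lambda\colon R^\N\to R^d$ is a linear map depending on finitely many coordinates, such that:
\begin{enumerate}[label=(\roman*)]
\item the vectors $\lambda(v_k^\xi)$, for $\xi\in Z$ and $k\in\N$, form a bounded set;
\item for $\xi\in Z$, the matrix $A_\xi$ with rows $\lambda(v_0^\xi),\dots,\lambda(v_{d-1}^\xi)$ is invertible, and these inverses form a bounded set.
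\end{enumerate}
Note that $\lambda(v_k^\xi)=0$ for all large $k$, uniformly in $\xi$.

Any finitely many points of $X$ lie in the set $Z$ of a single $d$-chart. To see this, choose $n$ so that for each given point $\xi$, the restrictions of $v_0^\xi,\dots,v^\xi_{d-1}$ to the first $n$ coordinates span a $d$-dimensional subspace of $R^n$. These finitely many subspaces have a common complement, which can be built one vector at a time since $R^n$ is not a finite union of proper subspaces. Let $\lambda$ be the restriction to $R^n$ followed by the quotient by this complement, and let $Z$ be a small clopen neighborhood of the given points.

Since each $X^d$ is Lindel\"of, we can fix a countable family $\mathcal F$ of charts such that for every $d$, any $d$ points of $X$ lie in a single $d$-chart from $\mathcal F$.

\emph{Step 2: the generic selection.} Let $(Z,\lambda)\in\mathcal F$ be a $d$-chart, let $Y\subseteq Z$ be a basic clopen set, and let $n\in\N$. We claim that the set of $\varphi\in\mathcal C$ satisfying
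\begin{equation}\label{apart}
\inf\bigg\{\Big|\lambda\Big(\Phi(\xi_0)+\sum_{0<i<d}c_i\Phi(\xi_i)\Big)\Big|:
\begin{array}{l}\xi_0\in Y,\\ \xi_i\in Z\setminus Y\text{ and }|c_i|\le n\text{ for }i>0\end{array}\bigg\}>0
\end{equation}
is open and dense, where $\inf\varnothing=\infty$. It is open because by (i), the map sending $\varphi$ to $\lambda\Phi|_Z$ is Lipschitz for the uniform metrics.

For density, we first show that if $Z'\subseteq Z$ is clopen and $\Delta\subseteq R^d$ is dense, then after an arbitrarily small change of $\varphi$ on $Z'\times\N$, the set $\lambda\Phi(Z')$ is a finite subset of $\Delta$. The set $\lambda\Phi(Z')$ is bounded, hence relatively compact. So for any $\varepsilon>0$, it is covered by finitely many open $\varepsilon$-balls with centers $w\in\Delta$. Since $X$ is zero-dimensional and Polish, there is a partition of $Z'$ into clopen sets $Z'_w$, such that $\lambda\Phi(Z'_w)$ lies in the ball around $w$. For $\xi\in Z'_w$, add the row vector
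\[
\big(w-\lambda\Phi(\xi)\big)A_\xi^{-1}
\]
to $(\varphi(\xi,k))_{k<d}$. This change is continuous, and by (ii), it is bounded by a constant multiple of $\varepsilon$. After it, $\lambda\Phi$ has the constant value $w$ on $Z'_w$.

Apply this first with $Z'=Z\setminus Y$ and $\Delta=R^d$. Let $H$ be the union of the subspaces spanned by at most $d-1$ elements of the resulting finite set $\lambda\Phi(Z\setminus Y)$. Then $H$ is closed and nowhere dense, so we can apply it again with $Z'=Y$ and $\Delta=R^d\setminus H$. Now $\lambda\Phi(Y)$ is at positive distance from $H$, which gives \eqref{apart}.

By the Baire category theorem, fix $\varphi$ satisfying all of the countably many instances of \eqref{apart}. Then the family $(\Phi(\xi))_{\xi\in X}$ is linearly independent. Indeed, a nontrivial relation can be written as $\Phi(\xi_0)+\sum_{0<i<d}c_i\Phi(\xi_i)=0$ with the $\xi_i$ distinct. This contradicts \eqref{apart} for a $d$-chart containing all of the $\xi_i$ and a set $Y$ containing only $\xi_0$. Let $N$ be the span of this family.

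\emph{Step 3: $N$ is $G_{\delta\sigma}$.} Let $(Z,\lambda)\in\mathcal F$ be a $2p$-chart, let $Y_1,\dots,Y_p\subseteq Z$ be disjoint basic clopen sets, and let $C=\{c\in R:1/n\le|c|\le n\}$ for some $n\geq1$. Define
\[
\theta\colon C^p\times Y_1\times\dots\times Y_p\to R^\N,\qquad\theta(c,\xi)=\sum_jc_j\Phi(\xi_j).
\]
The images of these countably many maps have union $N\setminus\{0\}$. Completely metrizable subspaces are $G_\delta$, so it suffices to show that $\theta$ is a homeomorphism onto its image. It is continuous, and it is injective by linear independence.

Suppose that $\theta(c^s,\xi^s)\to\theta(c,\xi)$ as $s\to\infty$. If $\xi^s_j\not\to\xi_j$ for some $j$, then after passing to a subsequence, there is a basic clopen set $Y$ with $\xi_j\in Y\subseteq Y_j$ which contains no $\xi_j^s$. The vectors
\[
c_j^{-1}\big(\theta(c,\xi)-\theta(c^s,\xi^s)\big)
\]
tend to $0$. But each is the sum of $\Phi(\xi_j)$ and $2p-1$ terms with parameters in $Z\setminus Y$ and uniformly bounded coefficients, contradicting \eqref{apart}. So $\xi^s\to\xi$. Every limit point $c'$ of $(c^s)_s$ now satisfies $\theta(c',\xi)=\theta(c,\xi)$, so $c^s\to c$ by injectivity and compactness.

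\emph{Step 4: conclusion.} Use $f$ to regard $M$ as a subspace of $R^\N$ with a finer Polish topology. Let $l\in\N$. As $M$ is infinite-dimensional, it contains a linearly independent sequence $(v_k)_k$ with $v_k(i)=0$ for $i<k+l$. By scaling, we can arrange that $\|rv_k\|<2^{-k}$ in $M$ whenever $|r|\le k$. This sequence equals $(v_k^\xi)_k$ for some $\xi$. Since $\varphi$ is bounded, the series for $\Phi(\xi)$ converges in $M$. So $\Phi(\xi)$ is a nonzero element of $M$ whose first $l$ coordinates vanish. As $l$ was arbitrary, $M$ contains infinitely many of the basis vectors of $N$.

Suppose that $M\cap N$ has countable codimension in $M$. Let $N_p$ be the analytic set of linear combinations of at most $p$ basis vectors. Then $(M\cap N_p)+E$ is non-meager in $M$ for some $p$ and some finite-dimensional subspace $E\subseteq M$. By Pettis's lemma, $(M\cap N_{2p})+E$ is a neighborhood of $0$. It is closed under scalar multiplication, so it equals $M$. Hence
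\[
M\cap N\subseteq N_{2p}+(E\cap N)\subseteq N_q
\]
for some $q$. This is false for a sum of $q+1$ distinct basis vectors lying in $M$.

Finally, an embedding $g$ of $\ell^1(R)$ into $M/f^{-1}(N)$ would give a continuous linear injection $fg$ with $(fg)^{-1}(N)=0$, which we have just ruled out.
\end{proof}

\subsection{Countable Noetherian rings}

\begin{proof}[Proof of Theorem \ref{discrete}]
The alternatives are exclusive by cardinality. Suppose that $M/N$ is uncountable. Among the uncountable quotients $M'/N'\emb M/N$, with $M'$ Polish and $N'$ analytic, choose one whose annihilator $\p$ is maximal. We can assume that it is $M/N$ itself.

\emph{If $r\notin\p$, then $r^{-1}N$ is meager.} Let $I\supseteq\p$ be the two-sided ideal of all $r$ such that $(rM+N)/N$ is countable, or equivalently, such that $r^{-1}N$ is open. If $a_1,\dots,a_n$ generate $I$ as a left ideal, then
\[
M'=\{m:Im\subseteq N\}=\bigcap_ja_j^{-1}N
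\]
is an open submodule containing $N$. So $M'/N$ is uncountable, and it is annihilated by $I$. By maximality, $I=\p$.

\emph{The ideal $\p$ is prime.} Let $A$ and $B$ be two-sided ideals with $AB\subseteq\p$ and $B\not\subseteq\p$. Write $B=\sum_{j<n}b_jR$. Then $BM=\sum_{j<n}b_jM$ is the image of $M^n$ under a continuous additive map, which gives it a Polish group topology. Scalars act continuously by the closed graph theorem, so $BM$ is a Polish module. By the previous paragraph, $BM/(BM\cap N)$ is uncountable. It is annihilated by $A+\p$, so $A\subseteq\p$ by maximality.

\emph{The embedding.} For each nonempty finite tuple $a=(a_j)_{j<q}$ in $R$, let $J_a=\sum_ja_jR$, and fix functions $s_j^a\colon J_a\to R$ with $r=\sum_ja_js_j^a(r)$ for all $r\in J_a$. Enumerate these tuples. Let $S_k$ be the finite set consisting of $B_k$ together with all $s_j^a(r)$, where $a$ is one of the first $k$ tuples and $r\in B_k\cap J_a$. Form $P$ using these $S_k$. We show that $T_\m^{-1}(N)=\ell^1(\p)$ for generic $\m\in P$.

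Since $R$ is right-Noetherian, $\p=J_a$ for some $a$. If $x\in\ell^1(\p)$, then for every $\m\in P$,
\[
T_\m x=\sum_ja_j\sum_ks_j^a(x_k)m_k\in\p M\subseteq N,
\]
where the inner series converge by the choice of $S_k$.

For the reverse inclusion, fix a tuple $a=(a_j)_{j<q}$ with some entry outside $\p$. The analytic subgroup
\[
H_a=\Big\{(y_j)_j\in M^q:\sum_ja_jy_j\in N\Big\}
\]
is not open, since its intersection with one of the axes is not open in that axis. So it is covered by countably many closed nowhere dense sets. Let $F$ be one of them.

Let $X_a$ be the set of $x\in\ell^1(R)$ which begin with $a$ and have all coordinates in $J_a$. For $x\in X_a$ and $j<q$, define $x^j\in R^\N$ by $x_k^j=\delta_{jk}$ for $k<q$ and $x_k^j=s_j^a(x_k)$ for $k\ge q$. Then $T_\m x=\sum_ja_jT_\m x^j$. For each $n$, the set
\[
K=\{(x^j)_{j<q}:x\in X_a,\ \|x\|\le n\}
\]
is compact and has tame projections. For $k\ge q$ and $(x^j)_j\in K$, we have
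\[
\Big(\sum_{i<k}x_i^jm_i\Big)_{j<q}=(m_0,\dots,m_{q-1})+u,
\]
where $u$ lies in a finite set depending only on $m_q,\dots,m_{k-1}$. Since $F$ is nowhere dense, the hypothesis of Lemma \ref{generic} holds.

Intersecting over all $a$, $F$ and $n$, we find an $\m$ such that $(T_\m x^j)_j\notin H_a$, that is, $T_\m x\notin N$, for all such $a$ and all $x\in X_a$. This suffices: since $R$ is right-Noetherian, every $x\in\ell^1(R)\setminus\ell^1(\p)$ lies in $X_a$ for a sufficiently long initial segment $a$ of $x$, and this segment has an entry outside $\p$.
\end{proof}

\subsection{Rings with the dichotomy}

\begin{proof}[Proof of Theorem \ref{rings}(a)]
Suppose that $R$ is not Noetherian, and let $I$ be given by Lemma \ref{cohen}. If $I$ is countably generated, then Proposition \ref{failure} applies. Otherwise, either the Polish module $I$ satisfies neither alternative, or it satisfies the second, in which case the module $R$ satisfies both.

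Now let $R$ be Noetherian, so that submodules of countably generated modules are countably generated. The alternatives are exclusive by Lemma \ref{exclusive}. Suppose that $M$ is not countably generated, and choose an ideal $\p$ maximal such that $M[\p]$ is not countably generated. It is proper, and it is closed since $M[\overline\p]=M[\p]$. Replace $M$ with $M[\p]$. By maximality, $a^{-1}\{0\}$ is countably generated for every $a\notin\p$. Hence
\begin{equation}\label{small}
a^{-1}E\text{ is countably generated whenever $E$ is and $a\notin\p$.}
\end{equation}
In particular, if $a,b\notin\p$, then $(ab)^{-1}\{0\}\ne M$. So $\p$ is prime.

Let $I$ be the set of $r\in R$ with the following property: for every neighborhood $O$ of $r$, there are a finitely generated submodule $E$ and a neighborhood $U$ of $0\in M$ such that $Om\cap E\ne\varnothing$ for all $m\in U$. This set is closed. It is an ideal by the continuity of the ring operations, since we can add the submodules $E$ and intersect the neighborhoods $U$.

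Let $r\notin I$, and let $C$ be a compact neighborhood of $r$ witnessing this. We claim that
\begin{equation}\label{meager}
\{m:Cm\cap E\ne\varnothing\}\text{ is meager for every finitely generated }E.
\end{equation}
This set is $F_\sigma$, since $E$ is $\sigma$-compact. If it were not meager, then it would contain $m_0+U$ for some $m_0$ and some neighborhood $U$ of $0$. Then $Cm$ would meet $E+Rm_0$ for every $m\in U$, contrary to the choice of $C$.

By \eqref{meager} and Corollary \ref{inject} applied to $\p$, it remains to show that $I\subseteq\p$. By Lemma \ref{perturb}, there are open sets $O_1,\dots,O_n$ meeting $I$ such that any choice of elements $a_j\in O_j\cap I$ generates $I$. Choose $E$ and $U$ which work for every $O_j$ in the definition of $I$. Countably many sets $C$ as in \eqref{meager} cover $R\setminus I$, so comeager many $m$ satisfy $\{r:rm\in E\}\subseteq I$. For any such $m\in U$, there are $a_j\in O_j$ with $a_jm\in E$. These $a_j$ lie in $I$, so they generate it, and $Im\subseteq E$.

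Thus for every $a\in I$, the analytic submodule $a^{-1}E$ is non-meager, and hence has countable index. Since $M$ is not countably generated, neither is $a^{-1}E$. So $a\in\p$ by \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}(b)]
If there is a diffuse ideal, then Proposition \ref{failure} applies. Suppose that there is none. Since $R$ is countable, countably generated modules are countable, and the alternatives are exclusive. For a Polish module $M$, consider the two-sided ideal
\[
I(M)=\{r:rM\text{ is countable}\}=\{r:r^{-1}\{0\}\text{ is open}\}.
\]
It does not change on passing to an open submodule, and $M'\emb M$ implies $I(M')\supseteq I(M)$.

Let $M$ be uncountable. We first find an uncountable Polish module $M_\infty\emb M$ such that
\begin{equation}\label{stable}
I(M')=I(M_\infty)\quad\text{for every uncountable Polish }M'\emb M_\infty.
\end{equation}
Enumerate $R$ as $(r_k)_{k\in\N}$, allowing repetitions, and put $M_0=M$. Let $M_{k+1}\emb M_k$ be an uncountable Polish module with $r_k\in I(M_{k+1})$ if there is one, and let $M_{k+1}=M_k$ otherwise. Regard these as a decreasing sequence of modules with continuous inclusions. Since $M_k$ is not discrete, we can choose a nonzero $m_k\in M_k$ such that $\|rm_k\|<2^{-k}$ for all $r\in B_k$, in the metric of each of $M_0,\dots,M_k$. Then $x\mapsto\sum_{k\ge j}x_km_k$ is a continuous linear map $\ell^1(R)\to M_j$ for every $j$.

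Let $M_\infty\emb M$ be the quotient of $\ell^1(R)$ by the kernel of the map for $j=0$. The unit vectors have nonzero images in $M_\infty$ tending to $0$, so $M_\infty$ is not discrete, and hence is uncountable. The image $V_j$ of the open submodule $\{x:x_k=0\text{ for }k<j\}$ is open in $M_\infty$, and $V_j\emb M_j$. Thus $I(M_j)\subseteq I(M_\infty)$.

Now let $M'\emb M_\infty$ be uncountable, and let $r_k\in I(M')$. The preimage of $V_k$ is an open submodule of $M'$ which embeds into $M_k$. So by construction, $r_k\in I(M_{k+1})\subseteq I(M_\infty)$. This proves \eqref{stable}.

The ideal $I=I(M_\infty)$ is proper and not diffuse, so there are $b\notin I$ and $a_1,\dots,a_n\in I$ with $Ib\subseteq\sum_jRa_j$. The subgroup $U=\bigcap_ja_j^{-1}\{0\}$ of $M_\infty$ has countable index. Since $b\notin I$, it follows that $bU$ is uncountable. As $IbU=0$, the closed submodule $M'=M_\infty[I]$ is uncountable, and $I(M')=I$ by \eqref{stable}. So for every $r\notin I$ and every countable $E\subseteq M'$, the set $r^{-1}E$ is meager in $M'$. Corollary \ref{inject} with $C=\{r\}$ now gives $\ell^1(R/I)\emb M'\emb M$.
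\end{proof}

\end{document}
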